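\documentclass[aps,eqsecnum,amsmath,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\nn}{\nonumber}
\newcommand{\de}{\mathbf{d}}
\newcommand{\zb}{\mathbf{z}}
\newcommand{\sv}{\mathbf{s}}
\newcommand{\ab}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\Bb}{\mathbf{B}}
\newcommand{\Jb}{\mathbf{J}}
\newcommand{\Rb}{\mathbf{R}}
\newcommand{\Cb}{\mathbf{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}

\title{The ground state of deuterium at extreme densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the magnetic order of the Bose-condensed deuteron liquid without expanding in the Coulomb interaction and without assuming a homogeneous condensate. The Coulomb correlation hole and the Meissner effect together produce an $SU(3)$-breaking energy that is fixed by the deuteron magnetic moment and favors the nematic phase. The competing nuclear term is bounded by the fusion rate, and is negligible in a liquid that lasts a microsecond. We then prove a Bogomolny-type inequality showing that the uniform nematic is the unique minimum of the effective energy among all textures, provided the magnon mass is at most $4.5$ deuteron masses. The uniform ferromagnet proposed earlier is unstable at every density. Where nuclear forces do polarize the liquid fully, the exact minimum is a helix. Thermal fluctuations do not produce an $SU(3)$-symmetric phase.
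\end{abstract}

\maketitle

\section{Introduction}
\label{sec:Intro}

Deuterium squeezed far beyond atomic density is a mixture of degenerate electrons and bare deuterons, and when it is cold the deuterons can form a superconducting Bose liquid~\cite{BGP}. Since the deuteron has spin one, the condensate has to choose a magnetic order. This choice fixes its gapless modes, its defects and its response to a magnetic field, and so matters for any attempt to find the liquid in a star or in the laboratory.

Berezhiani, Gabadadze and Pirtskhalava~\cite{BGP} studied the unpolarized, or nematic, condensate with the spin-spin coupling as a free parameter. Bedaque, Buchoff and Cherman~\cite{BBC} set out to find that coupling. They observed that the Coulomb force has an $SU(3)$ spin symmetry, and argued from a one-loop analysis that nuclear forces are the main source of its breaking. They concluded that the liquid is probably a ferromagnet at high density and is in an $SU(3)$-symmetric phase at lower density. They assumed a homogeneous condensate and left the inhomogeneous case open. Ferromagnetism has also been argued for in $W$ boson condensates~\cite{DLP}, and vector condensates with phenomenological couplings are treated in Ref.~\cite{Vosk}.

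Here we compute the coupling to all orders in the Coulomb interaction and then minimize the energy over all smooth configurations. We find that a liquid which does not promptly burn prefers the nematic state to every other uniform state, whatever the sign of the nuclear force. We also find that neither of the two phases favored in Ref.~\cite{BBC} occurs. Finally, the nematic state lies below every inhomogeneous state if the magnon mass $M^*$ is at most $4.5$ times the deuteron mass $M$. We give evidence for this condition on $M^*$, but we do not prove it at strong coupling.

Our starting point is the Lagrangian used in Ref.~\cite{BBC},
\begin{align}
\label{eq:L}
\mathcal{L}={}&\de^\dagger\Big(iD_0+\frac{\mathbf{D}^2}{2M}\Big)\de
+\mu_d\,\Bb\cdot(-i\,\de^*\times\de)\nn\\
&+\bar\psi(iD\!\!\!\!\slash-m)\psi-\frac14F_{\mu\nu}F^{\mu\nu}+\cdots .
\end{align}
Here $\de$ and $\psi$ are the deuteron and electron fields, $\mathbf{D}\de=(\nabla-ie\mathbf{A})\de$, and $e^2=4\pi\alpha$. We set $\hbar$, $k_B$ and the speed of light to one. The dots include nuclear, spin-orbit and quadrupole interactions. The deuteron moment is $0.857$ nuclear magnetons $e/2m_p$, so that
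\beq
\mu_d=\frac{\gamma e}{2M},\qquad \gamma=1.714 .
\eeq
(The value $0.857$ appears in place of $\gamma$ in Ref.~\cite{BBC}. The factor of two will matter below.)

Let $n=1/l^3$ be the density and $a_0$ the Bohr radius. The Coulomb coupling of the deuterons is $r_s=(3/4\pi)^{1/3}M\alpha l\approx2280\,l/a_0$, which is large at the densities of interest. Like Refs.~\cite{BGP,BBC}, we take the system to be a condensed liquid and the electrons to be normal. In a rigid background the ground state is liquid for $r_s\lesssim160$~\cite{CA}, or $l\lesssim0.07a_0$. The magnetic order is governed by the London depth $1/\kappa$ and an energy $E_*$,
\beq
\kappa^2=\frac{e^2n}{M},\qquad E_*=\frac{\kappa^2}{2M}=\frac{2\pi\alpha n}{M^2}.
\eeq
Numerically,
\begin{align}
\label{eq:scales}
\kappa l&=4.3\times10^{-3}\,(100\,l/a_0)^{-1/2},\nn\\
1/E_*&=0.97\ \mathrm{ps}\times(100\,l/a_0)^{3}.
\end{align}
We expand in $\kappa l$ and keep $r_s$ arbitrary.

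\section{Phases and the effective energy}
\label{sec:Eff}

Let $H_0$ contain the deuteron kinetic energy and the spin-independent potential, with the electrons treated adiabatically. Its lowest spatial wave function $\Psi_0$ is positive, unique and symmetric. The spin wave function must then be symmetric too~\cite{EL}, and the ground states are spanned by
\beq
\label{eq:gs}
\Psi_0(\mathbf{x}_1,\dots,\mathbf{x}_N)\;\zb\otimes\cdots\otimes\zb,\qquad \zb^\dagger\zb=1 .
\eeq
The spin density is exactly $n\sv$, however depleted the condensate may be, where
\beq
\sv=-i\,\zb^*\times\zb,\qquad s^2=1-|\zb\cdot\zb|^2 .
\eeq
The nematic phase has $\sv=0$ and the ferromagnetic phase has $|\sv|=1$. All the states (\ref{eq:gs}) share one pair distribution function $g(r)$, which is isotropic and tends to $1$ for $r\gg l$.

Now let $\zb$ vary over distances of order $1/\kappa$. The density stays uniform, because $E_*$ is far below the energy needed to compress the electrons. We measure lengths in units of $1/\kappa$, $e\mathbf{A}$ in units of $\kappa$, and energy densities in units of $nE_*$. Define
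\begin{align}
\ab&=-i\zb^\dagger\nabla\zb, & \bb&=\nabla\times\ab,\nn\\
\cD&=\nabla-i\ab, & \Jb&=\mathbf{A}-\ab .
\end{align}
The vector $\Jb$ is gauge invariant, and
\beq
\label{eq:split}
\zb^\dagger\cD_i\zb=0,\qquad \Bb=\nabla\times\Jb+\bb .
\eeq

The Hamiltonian $H_0$ is invariant under $SU(3)$ and, separately, under spatial rotations. This leaves two terms with two derivatives,
\beq
\label{eq:K}
K=\int\big(J^2+\eta\,|\cD\zb|^2\big).
\eeq
The coefficient of $J^2$ follows from Galilean invariance: at $T=0$ the whole liquid is superfluid, up to an electron drag of order $m/M$. The second coefficient is $\eta=M/M^*$, where $p^2/2M^*$ is the energy of a magnon of $H_0$. It differs from one because of backflow~\cite{AB}.

To bound $\eta$, use the trial state $\Psi_0\bigotimes_i\zb(\mathbf{x}_i)$. Its potential energy is that of $\Psi_0$. The cross term in its kinetic energy vanishes, since $\Psi_0$ is real and $\mathrm{Re}\,\zb^\dagger\mathbf{D}\zb=0$. Its excess energy is therefore exactly $\int|\mathbf{D}\zb|^2=\int(J^2+|\cD\zb|^2)$, and so
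\beq
\label{eq:eta}
0<\eta\le1
\eeq
at any coupling at which the liquid is condensed.

Adding the field energy, the Zeeman term and the leading $SU(3)$-breaking potential gives
\beq
\label{eq:F}
F=K+\int\big(B^2-\gamma\,\Bb\cdot\sv+c\,s^2\big).
\eeq
A volume $\kappa^{-3}$ holds $(\kappa l)^{-3}$ deuterons. Quantum fluctuations at this scale are thus suppressed by $(\kappa l)^3$, and $F$ can be minimized classically.

We work in a periodic box of volume $\cV$, with fields periodic up to a gauge transformation, so that states with net flux are included. We take $\zb$ to be smooth. A line on which the condensate vanishes can always be smoothed out, since $\pi_1(S^5)=0$, and it costs a factor $\ln(1/\kappa l)$ more than a smooth texture with the same flux. For uniform $\zb$ the minimum of $F/\cV$ is $c\,s^2$, so the sign of $c$ decides among the uniform phases.

\section{Symmetry breaking in the deuteron liquid}
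\label{sec:c}

We will now show that
\beq
\label{eq:c}
c=\frac{\gamma^2}{6}\,[1-g(0)]+\frac{M(A_2-A_0)}{3\alpha}\,g(0),
\eeq
where $A_S-iw_S$ is the Coulomb-modified deuteron-deuteron scattering length for total spin $S$. The entire dependence on the Coulomb coupling is in the number $g(0)$.

Photon exchange between two magnetic moments gives, in ordinary units,
\beq
V(\mathbf{q})=-\mu_d^2\,S_1^iS_2^j\,(\delta_{ij}-\hat q_i\hat q_j).
\eeq
This cannot be treated as a perturbation for $q\sim\kappa$, where the Meissner effect sets in. We therefore choose $\kappa\ll\Lambda\ll1/l$ and split $V$ in two. The soft part $Ve^{-q^2/\Lambda^2}$ is generated by the field $\Bb$ in Eq.~(\ref{eq:F}). Only the hard part $V(1-e^{-q^2/\Lambda^2})$ contributes to $c$. In position space it is
\beq
\label{eq:hard}
-\frac23\mu_d^2\,\mathbf{S}_1\cdot\mathbf{S}_2\,[\delta(\mathbf{r})-\delta_\Lambda(\mathbf{r})]
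\eeq
plus a term of range $1/\Lambda$ proportional to $3\hat r_i\hat r_j-\delta_{ij}$. Here $\delta_\Lambda$ is a normalized Gaussian of width $1/\Lambda$.

Take the expectation value in the exact state (\ref{eq:gs}). The traceless term drops out because $g(r)$ is isotropic. Since $1/\Lambda\gg l$ we have $\int\delta_\Lambda\,g=1$, and the energy density is
\beq
\label{eq:lorentz}
\frac{n^2}{2}\Big(-\frac23\mu_d^2s^2\Big)[g(0)-1]
=\frac13\mu_d^2n^2s^2\,[1-g(0)] .
\eeq
It does not depend on $\Lambda$. Dividing by $nE_*$ gives the first term of Eq.~(\ref{eq:c}).

This is Lorentz's local field~\cite{Lorentz}, evaluated in a superconductor. The Meissner effect sets the average field to zero. Each deuteron sits in a spherical hole dug by the Coulomb repulsion, and the field in that hole is $-\frac23\mu_dn\sv$, which opposes the polarization. The ferromagnetic sign found for the magnetic interaction in Refs.~\cite{BBC,DLP} is the sign of the $\delta(\mathbf{r})$ term in Eq.~(\ref{eq:hard}) alone.

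The nuclear force acts only on pairs that have tunneled to contact. It shifts the energy of a pair by $(4\pi/M)(A_S-iw_S)$ times the probability density at contact computed with the Coulomb force alone~\cite{Deser}, up to relative corrections of order $A_S/l$. The singlet probability in $\zb\otimes\zb$ is $|\zb\cdot\zb|^2/3$. The real part of the energy density is therefore
\beq
\label{eq:nuc}
\frac{2\pi n^2g(0)}{M}\Big[A_2+(A_0-A_2)\frac{1-s^2}{3}\Big],
\eeq
which gives the second term of Eq.~(\ref{eq:c}).

The spin-orbit, quadrupole and electron hyperfine interactions do not contribute at first order. Each is a deuteron spin tensor of nonzero rank contracted with a tensor built from the other variables, and the latter averages to zero in an isotropic state. At second order the hyperfine interaction corrects Eq.~(\ref{eq:lorentz}) by the magnetic susceptibility of the electrons, of order $\alpha v_F$. The spin-orbit and quadrupole energies are of order $E_*$ and $M^2QE_*$, where $Q$ is the quadrupole moment and $M^2Q\approx26$. With energy denominators of order $1/Ml^2$ or larger, their relative effect is at most of order $(M^2Q\,\kappa l)^2$. Gradient terms from these interactions also carry a factor $(\kappa l)^2$. For $l\gtrsim10^{-2}a_0$ all these parameters are about one percent or less.

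Since $M/3\alpha=434\ \mathrm{fm}^{-1}$, the nuclear term would dominate if $g(0)$ were of order one, in agreement with Ref.~\cite{BBC}. But the same $g(0)$ controls fusion. The imaginary counterpart of Eq.~(\ref{eq:nuc}) is minus half the reaction rate per unit volume, and each reaction removes two deuterons. The lifetime $\tau=-n/\dot n$ of the nematic liquid thus obeys
\beq
\label{eq:tau}
\frac1\tau=\frac{8\pi n\,g(0)\,w}{M},\qquad w=\frac{w_0+2w_2}{3}.
\eeq
Eliminating $g(0)$ from Eq.~(\ref{eq:c}), we find
\beq
\label{eq:ctau}
c=\frac{\gamma^2}{6}+\frac{A_2-A_0-\gamma^2\alpha/2M}{12\,w}\;\frac{1}{E_*\tau}.
\eeq

Experiment bounds $w$ from below. At small relative momentum $p$ the unpolarized fusion cross section is
\beq
\frac{8\pi}{p}\;\frac{\pi\alpha M}{p}\,e^{-\pi\alpha M/p}\;\frac{w_0+5w_2}{9}.
\eeq
The energy is $p^2/M$, so the astrophysical $S$ factor is $8\pi^2\alpha(w_0+5w_2)/9$. Summed over the two channels, its measured value lies between $100$ and $120$ keV\,b~\cite{BH}. As $w_S\ge0$, we have
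\beq
\tfrac{2}{15}(w_0+5w_2)\le w\le\tfrac13(w_0+5w_2),
\eeq
and hence $0.10\ \mathrm{fm}<w<0.32\ \mathrm{fm}$.

The real parts are less well known. Ref.~\cite{FY} gives $A_0=10.2$ fm and $A_2=7.5$ fm, while recent calculations give $A_2=7.8$ fm~\cite{Carew}, $6.3$ fm~\cite{Rojik} and $12.0$ fm~\cite{Meyer}. These values have $|A_2-A_0|<4$ fm and leave the sign open. Allowing a difference three times larger, we still obtain
\beq
\label{eq:cbound}
\Big|c-\frac{\gamma^2}{6}\Big|\le\frac{10}{E_*\tau},\qquad \frac{\gamma^2}{6}=0.490 .
\eeq

Nuclear forces can therefore make $c$ negative only if $\tau<21/E_*$, which is $20$ ps at $l=10^{-2}a_0$. We call the liquid long-lived if $E_*\tau\ge10^3$. By Eq.~(\ref{eq:scales}), a lifetime of one microsecond suffices for every $l\le0.1a_0$. A long-lived liquid has
\beq
\label{eq:cphys}
c=0.49\pm0.01,
\eeq
and the nematic is its lowest uniform state.

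By Eq.~(\ref{eq:tau}), the liquid is long-lived once $g(0)<5\times10^{-7}$. Tunneling estimates of the kind made in Ref.~\cite{SVH} give $-\ln g(0)\sim(3\text{--}4)\sqrt{r_s}$, which is $30$ to $40$ at $r_s=100$. We use this only as an indication that the long-lived liquid covers a wide range of densities.

\section{Inhomogeneous phases}
\label{sec:Inhom}

A positive $c$ does not yet settle the ground state. A magnetization that turns on the scale $1/\kappa$ escapes the Meissner effect, as in the spiral phase of magnetic superconductors~\cite{BV}. It can gain up to $\gamma^2s^2/4$, which is more than the cost $\gamma^2s^2/6$. The outcome depends on the gradient energy.

Consider first the helix
\beq
\label{eq:helix}
\zb=\cos\theta\,\hat{\mathbf{e}}_3+i\sin\theta\,(\cos qx_3,\ \sin qx_3,\ 0),
\eeq
with $0<\theta\le\pi/4$. It has $\ab=0$, $|\cD\zb|^2=q^2\sin^2\theta$, $|\sv|=\sin2\theta$ and $\nabla\times\sv=-q\sv$. Taking $\mathbf{A}=-\lambda\sv$ gives
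\beq
\frac{F}{\cV}=\eta q^2\sin^2\theta+\big[c+\lambda^2(1+q^2)-\gamma\lambda q\big]\sin^22\theta .
\eeq
The minimum is at $\lambda=\gamma q/2(1+q^2)$ and $1+q^2=\gamma\cos\theta/\sqrt\eta$. This $q$ is real and nonzero because $\gamma/\sqrt2>1\ge\sqrt\eta$. In a box commensurate with the pitch,
\beq
\label{eq:Fhelix}
\frac{F}{\cV}=c\sin^22\theta-\sin^2\theta\,\big(\gamma\cos\theta-\sqrt\eta\big)^2 .
\eeq
The first term is the energy of the uniform state with the same $|\sv|$. Thus \emph{no uniform state with $\sv\ne0$ is a ground state}, for any $c$ and any Coulomb coupling. Letting $\theta\to0$, we see that the nematic is unstable as well if
\beq
\label{eq:unstable}
c<\tfrac14(\gamma-\sqrt\eta)^2 .
\eeq

To establish stability we need a bound valid for every texture. We claim that for all $\zb$ and $\mathbf{A}$, and all $0<\eta\le1$,
\beq
\label{eq:ineq}
K\ge\sigma\int\Bb\cdot\sv,\qquad \sigma=\frac{\sqrt{1+8\eta}-1}{2}.
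\eeq
Note that $\sigma+\sigma^2=2\eta$ and $\sigma\le1$, so that $\sigma^2\le\eta\le\sigma$.

For the proof, introduce
\beq
X=\cD\cdot\zb,\qquad \Cb=\cD\times\zb,\qquad \Rb=z_j^*\,\cD_j\zb .
\eeq
We have $|\cD\zb|^2=|\Cb|^2+(\cD_iz_j)^*\cD_jz_i$. Integrating the last term by parts twice and using $[\cD_i,\cD_j]=-i\epsilon_{ijk}b_k$ gives
\beq
\label{eq:parts}
\int|\cD\zb|^2=\int\big(|X|^2+|\Cb|^2+\bb\cdot\sv\big).
\eeq

We need three pointwise estimates. First, Eq.~(\ref{eq:split}) implies $(\zb^*\times\Cb)_i=z_j^*\cD_iz_j-z_j^*\cD_jz_i=-R_i$. Since $\zb$ is a unit vector,
\beq
\label{eq:p1}
|\Cb|^2\ge|\Rb|^2 .
\eeq
Second, $b_k=-i\epsilon_{kij}(\cD_i\zb)^\dagger\cD_j\zb$. Contracting with $s_k=-i\epsilon_{kmn}z_m^*z_n$, we find
\beq
\label{eq:p2}
\bb\cdot\sv=|z_j^*\cD_j\zb|^2-|z_j\cD_j\zb|^2\le|\Rb|^2 .
\eeq
Third, the formula for the curl of a cross product gives
\begin{align}
\nabla\times\sv&=-i\,(\zb^*X-\zb X^*+\Rb^*-\Rb)\nn\\
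&=-2\,\mathrm{Im}\,(\zb X^*+\Rb).
\end{align}
Because $\zb^\dagger\Rb=0$, it follows that
\beq
\label{eq:p3}
\tfrac14|\nabla\times\sv|^2\le|X|^2+|\Rb|^2 .
\eeq

By Eq.~(\ref{eq:split}), $\int\Bb\cdot\sv=\int(\Jb\cdot\nabla\times\sv+\bb\cdot\sv)$. We insert Eq.~(\ref{eq:parts}) in $K$, complete the square in $\Jb$, and apply Eqs.~(\ref{eq:p1}), (\ref{eq:p2}) and (\ref{eq:p3}):
\begin{align}
&K-\sigma\int\Bb\cdot\sv\nn\\
&=\int\Big[\eta\big(|X|^2+|\Cb|^2\big)-(\sigma-\eta)\,\bb\cdot\sv\nn\\
&\qquad\quad+\Big(\Jb-\frac\sigma2\nabla\times\sv\Big)^2-\frac{\sigma^2}{4}|\nabla\times\sv|^2\Big]\nn\\
&\ge\int\Big[(\eta-\sigma^2)|X|^2+(2\eta-\sigma-\sigma^2)|\Rb|^2\Big].
\end{align}
The first coefficient is non-negative and the second is zero. This proves Eq.~(\ref{eq:ineq}).

Now let $c>0$ and put $\sigma_*=\gamma-2\sqrt c$. We may assume $\sigma_*\ge0$, since raising $c$ further only raises $F$. Then
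\begin{align}
\label{eq:bound}
F&=K-\sigma_*\int\Bb\cdot\sv+\int(\Bb-\sqrt c\,\sv)^2\nn\\
&\ge\Big(1-\frac{\sigma_*}{\sigma}\Big)K+\int(\Bb-\sqrt c\,\sv)^2 .
\end{align}
Suppose that $\sigma_*<\sigma$, that is,
\beq
\label{eq:stable}
c>\tfrac14(\gamma-\sigma)^2 .
\eeq
Then $F\ge0$. Equality requires $\Jb=0$ and $\cD\zb=0$, hence $\Bb=0$, and hence $\sv=0$. Thus \emph{the uniform nematic is the unique ground state}, up to rotations and gauge transformations. At $\eta=1$ the conditions (\ref{eq:unstable}) and (\ref{eq:stable}) meet, and $c=(\gamma-1)^2/4$ is the exact phase boundary.

The idea of integrating by parts and then completing the square in $\Bb$ is Bogomolny's. Ach\'ucarro and Ma\~nes~\cite{AM} applied it to the uniform states of a two-component superconductor in two dimensions. Their argument carries over to $\eta=1$, but in general it yields Eq.~(\ref{eq:ineq}) only with $\eta$ in place of $\sigma$. The pointwise estimates above improve this constant by up to a factor of two, which is useful because strong coupling reduces $\eta$.

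For $c=\gamma^2/6$ we have $\sigma_*=0.3145$, and Eq.~(\ref{eq:stable}) becomes
\beq
\label{eq:Mstar}
\frac{M^*}{M}<\frac{2}{\sigma_*+\sigma_*^2}=4.8 .
\eeq
Over the whole range (\ref{eq:cphys}), $M^*\le4.5M$ is sufficient. Some condition on $M^*$ is unavoidable, since by Eq.~(\ref{eq:unstable}) a helix wins when $M^*/M>1/\sigma_*^2=10.1$.

We can compute $M^*$ at weak coupling. A magnon is a deuteron in a spin state orthogonal to $\zb$, and it couples to the density like an impurity of equal mass~\cite{Owen}. In ordinary units and in a rigid background, the density modes have energy $\omega_k=(\epsilon_k^2+\kappa^2)^{1/2}$ and weight $\epsilon_k/\omega_k$, with $\epsilon_k=k^2/2M$~\cite{Foldy}. The second-order shift of the magnon energy is
\beq
-n\int\frac{d^3k}{(2\pi)^3}\,\frac{e^4}{k^4}\,\frac{\epsilon_k/\omega_k}{\omega_k+\epsilon_k-\mathbf{p}\cdot\mathbf{k}/M}.
\eeq
Expanding to order $p^2$ and substituting $\epsilon_k=\kappa\sinh y$, we obtain
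\begin{align}
\frac{M^*}{M}-1&\simeq\frac{1}{3n}\int\frac{d^3k}{(2\pi)^3}\frac{\kappa^4}{\omega_k(\omega_k+\epsilon_k)^3}\nn\\
&=\frac{\mathrm{B}(\frac54,\frac32)}{18\sqrt2\,\pi}\,(12r_s)^{3/4}=0.040\,r_s^{3/4},
\end{align}
where $\mathrm{B}$ is the beta function. Extrapolated all the way to freezing, this gives $M^*\approx2.8M$. In superfluid $^4$He, a strongly correlated Bose liquid close to freezing, the measured mass of a $^3$He impurity is between two and three bare masses~\cite{Yorozu}. Both figures satisfy Eq.~(\ref{eq:Mstar}), but they are evidence only, since the extrapolation is uncontrolled and helium is a different liquid.

It remains to treat the regime envisaged in Ref.~\cite{BBC}, where a large negative $c$ enforces $|\sv|=1$. Leaving fusion aside, we can solve this case exactly for every $\eta$. Here $\zb\cdot\zb=0$, so $\cD_i\zb$ is orthogonal to both $\zb$ and $\zb^*$. Therefore $\cD_i\zb=-\sv\,(\zb\cdot\partial_i\sv)$ and $|\cD\zb|^2=\frac12|\nabla\sv|^2$. At a given point choose axes with $\zb=(1,i,0)/\sqrt2$, so that $\sv=\hat{\mathbf{e}}_3$ and $\partial_is_3=0$. The expression for $\bb$ reduces to the Mermin-Ho relation~\cite{MH}, which gives
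\begin{align}
\bb\cdot\sv&=\partial_1s_1\,\partial_2s_2-\partial_1s_2\,\partial_2s_1\nn\\
&=\tfrac12\big[(\nabla\cdot\sv)^2-\partial_is_j\,\partial_js_i\big].
\end{align}
This is a total derivative. Using $\int|\nabla\sv|^2\ge\int|\nabla\times\sv|^2$, we get
\beq
K\ge\sqrt{2\eta}\int\Jb\cdot\nabla\times\sv=\sqrt{2\eta}\int\Bb\cdot\sv .
\eeq
Completing the square in $\Bb$ then gives
\beq
\label{eq:ferro}
\frac{F}{\cV}\ge c-\tfrac14\big(\gamma-\sqrt{2\eta}\big)^2 .
\eeq
The right side equals Eq.~(\ref{eq:Fhelix}) at $\theta=\pi/4$. Hence \emph{the helix with $q^2=\gamma/\sqrt{2\eta}-1$ is an absolute minimum among fully polarized states}. No skyrmion lattice or domain pattern lies below it.

The uniform ferromagnet is not even metastable. Tilt $\sv$ by an angle $\beta$ from $\hat{\mathbf{e}}_3$ and let its transverse part $\sv_\perp$ wind with wave number $q$. Then $\bb=0$, and taking $\Jb=-\lambda\sv_\perp$ with $\lambda$ as before,
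\beq
\frac{F}{\cV}=c+\frac{q^2\sin^2\beta}{4}\Big(2\eta-\frac{\gamma^2}{1+q^2}\Big).
\eeq
Since $\gamma^2=2.94>2\eta$, an arbitrarily small tilt lowers the energy at small $q$. Table~\ref{tab:phases} collects these results.

\begin{table}[t]
\begin{tabular}{ll}
\hline\hline
Coupling & State\\
\hline
$4c>(\gamma-\sigma)^2$ & uniform nematic\\
$(\gamma-\sqrt\eta)^2<4c\le(\gamma-\sigma)^2$\quad\ & nematic linearly stable\\
$4c<(\gamma-\sqrt\eta)^2$ & inhomogeneous\\
$|\sv|=1$ enforced & helix, Eq.~(\ref{eq:helix})\\
\hline\hline
\end{tabular}
\caption{Minima of the energy (\ref{eq:F}). The absolute minimum in the second row is not determined; this row is empty at $\eta=1$. A long-lived liquid with $M^*\le4.5M$ lies in the first row.}
\label{tab:phases}
\end{table}

\section{Finite temperature effects}
\label{sec:T}

In Ref.~\cite{BBC} the $SU(3)$-breaking energy per deuteron was compared with $T$, and the symmetry was taken to be restored when $T$ is the larger. The ratio $E_*/T$ is indeed tiny. In a condensate, however, $\zb$ cannot turn for one deuteron at a time, and the energy to be compared with $T$ is that of a volume $\kappa^{-3}$.

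To see this, repeat the matching in the condensed phase of $H_0$ at temperature $T$. The unbroken $U(2)$ forces the one-body spin density matrix to have the form $P\,\zb\zb^\dagger+(1-P)/3$, so the spin density is $nP\sv$. The gradient energy keeps the form (\ref{eq:K}), with the superfluid density $n_s$ in place of $n$ and some stiffness ratio $\eta_T$. Spin correlations still depend only on distance, because $H_0$ does not couple spin to spatial rotations, and they factorize at $r\sim1/\Lambda$. Equation~(\ref{eq:hard}) therefore gives the free energy density $\frac13\mu_d^2n^2P^2s^2$, apart from the contact terms, which are negligible in a long-lived liquid. After rescaling we recover Eq.~(\ref{eq:F}) with
\beq
\kappa_T^2=\frac{e^2n_s}{M},\qquad \gamma_T=\gamma\,\frac{nP}{n_s},\qquad c_T=\frac{\gamma_T^2}{6}>0 .
\eeq

The unit of free energy is now $n_s/2M\kappa_T$. The Boltzmann weight of a texture is thus $e^{-F/t}$, where
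\beq
t=\frac{2MT\kappa_T}{n_s}=3.2\,\kappa l\;\frac{T}{T_0}\sqrt{\frac{n}{n_s}}
\eeq
and $T_0=1.59/Ml^2$ is the condensation temperature of the ideal three-component gas. The number $t$ counts thermal loops at the scale $\kappa_T$. For $l\ge10^{-2}a_0$ it is of order $10^{-2}$ or smaller, except close to the transition, where $n_s\to0$. At fixed $T/T_0$ it decreases as the density is lowered.

Fluctuations about the minimum of $F$ are therefore small. The $SU(3)$ symmetry is a good approximation at distances below $1/\kappa$, which is about a nanometer at $l=0.05a_0$, but it does not describe a bulk phase. The nematic remains the lowest uniform state. By continuity, if Eq.~(\ref{eq:stable}) holds at $T=0$ it also holds at low temperature.

\section{Spin waves and topological defects}
\label{sec:Defects}

With $c$ known, we can give the low-energy spectrum at $T=0$. Write $\zb\simeq\hat{\mathbf{e}}_3+\mathbf{u}+i\mathbf{v}$, with $\mathbf{u}$ and $\mathbf{v}$ real and orthogonal to $\hat{\mathbf{e}}_3$. Then $\sv\simeq2\hat{\mathbf{e}}_3\times\mathbf{v}$. After eliminating $\Jb$, a mode of wave vector $\kappa\mathbf{k}$ has energy $\eta k^2u^2+W_kv^2$, where
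\beq
W_k=\eta k^2+4c-\frac{\gamma^2\xi k^2}{1+k^2}.
\eeq
Here $\xi$ is the fraction of $s^2$ transverse to $\mathbf{k}$, equal to $1$ for one polarization and $\hat k_3^2$ for the other. The term $in\,\zb^\dagger\partial_t\zb$ in the Lagrangian makes $\mathbf{u}$ and $\mathbf{v}$ conjugate, so
\beq
\label{eq:waves}
\omega^2=E_*^2\,\eta k^2\,W_k .
\eeq
Since $W_k\ge4c-(\gamma-\sqrt\eta)^2$, Eq.~(\ref{eq:unstable}) is the exact condition for linear instability. In a long-lived liquid both spin waves travel at the speed $\sqrt{\eta c}\,\kappa/M=0.70\,\kappa/\sqrt{MM^*}$.

Of the strings catalogued in Ref.~\cite{BBC}, those that occur in this ground state are the Alice strings of the nematic phase~\cite{LV}, which carry half a flux quantum, and their composites. Equation~(\ref{eq:bound}) bounds the energy of any arrangement of them. Every component of $\bb$ is at most $|\cD\zb|^2$ in magnitude, and $\int\bb=\int\Bb$. Hence
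\beq
F\ge\eta\Big(1-\frac{\sigma_*}{\sigma}\Big)\Big|\int\Bb\,\Big| .
\eeq
In an applied field the quantity to be minimized is $F-2\mathbf{H}\cdot\int\Bb$. The uniform nematic therefore remains the equilibrium state up to a field which, in ordinary units, obeys
\beq
H_{c1}\ge\frac\eta2\Big(1-\frac{\sigma_*}{\sigma}\Big)\frac{en}{M}.
\eeq
For example, $M^*=2M$ and $l=0.05a_0$ give $H_{c1}\ge4\times10^5$ G.

\section{Conclusion}
\label{sec:Conclusion}

The magnetic order of a long-lived deuteron liquid is set by electromagnetism. The $SU(3)$ symmetry identified in Ref.~\cite{BBC} is broken by the local field in the Coulomb hole, with a coefficient $\gamma^2/6$ that does not depend on the density or on the nuclear scattering lengths. Nuclear forces compete only when they also burn the liquid within a few tens of $1/E_*$. Even then they do not give a uniform ferromagnet, because $\gamma>\sqrt2$.

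These results supply a microscopic basis for the state studied in Ref.~\cite{BGP}. At $\eta=1$, Eq.~(\ref{eq:waves}) agrees with the spin-wave spectrum found there, and it fixes the free coupling of that paper to be $\lambda_s=4ce^2\approx2.0\,e^2$. Linear stability was stated there for $\lambda_s\ge0$ and, in our notation, $|\gamma|\le1$. The deuteron lies outside that range, and its stability depends on the actual size of $c$.

One number is still needed. The comparison of the uniform phases and the instability of the ferromagnet hold for any $M^*$, but the exclusion of all inhomogeneous phases uses $M^*\le4.5M$. This mass is a property of the pure Coulomb Bose liquid and can be computed by quantum Monte Carlo without a sign problem. It would also be interesting to close the window in the second row of Table~\ref{tab:phases}, and to learn whether the helix is still the minimum at partial polarization.

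\end{document}
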